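# The spectral gap of the inhomogeneous zero-range process on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The totally asymmetric zero-range process with site-dependent rates has a condensation transition, and its stationary state is known explicitly. Its relaxation at and beyond the transition has mainly been studied by scaling arguments and simulation. In this article we determine its spectral gap up to absolute constants, for all rates, all ring lengths and all particle numbers $M\ge2$. In the condensed regime we find the exact asymptotics. For the random rates of Krug, Ferrari and Evans this gives the order of the gap in the whole phase diagram. At the critical density its exponent varies continuously with the disorder and can lie on either side of the Kardar–Parisi–Zhang value $3/2$. The proof uses the Bethe ansatz and a new inequality which controls all of its solutions simultaneously.

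## 1. Introduction

Place $M$ particles on a ring of $N$ sites, and let each occupied site pass one particle to its successor at a rate which depends on the site. This Markov chain is the totally asymmetric zero-range process with sitewise disorder. It is also the closed cyclic queue of [15, 9], and the process of headways in an exclusion process whose particles have individual speeds.

Its stationary state undergoes a transition of Bose–Einstein type: above a critical density a positive fraction of the particles sits at the slowest site [2, 6, 16]. We ask how the rate of approach to the stationary state changes across this transition.

For equal rates, the Bethe ansatz calculations of Gwa and Spohn [11], continued in [7, 18], give a spectral gap of order $N^{-3/2}$. They rest on an assumed choice of Bethe roots for the first excited state. Schmid and Sly [20] proved that the homogeneous exclusion process mixes in time of order $N^{3/2}$ at positive density.

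For random rates the picture is largely heuristic. The exponent $3/2$ is expected to persist in the fluid phase [1]. In the condensed phase, extreme value arguments predict a coarsening exponent which depends on the disorder [16, 14]; see [10] for related rigorous results on the infinite line. At the critical density Priyanka and Jain [19] report, from simulations, the dynamic exponent $3/2$ for every strength of disorder. They note that their hydrodynamic explanation requires a finite third cumulant, and leave the remaining range open. We know of no earlier determination of the gap on a large ring at or above the critical density.

In this article we solve the problem for the spectral gap, with no assumption on the rates.

### 1.1. Overview of the main results

Throughout, $M,N\ge2$. Let $\mathcal L$ be the generator and define the *spectral gap*
$$\gamma=\min\{\operatorname{Re}E:\ E\neq0\text{ is an eigenvalue of }-\mathcal L\}.$$
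This is the exponential rate of convergence to stationarity as time tends to infinity. The spectrum does not depend on the order of the rates around the ring (Proposition 2.1), so we label them $0<v_1\le\dots\le v_N$. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if also $Y\lesssim X$.

#### 1.1.1. Arbitrary rates

Define the fugacity $c\in(0,v_1)$ and the mean occupations $\rho_j$ by
$$\rho_j=\frac{c}{v_j-c},\qquad\sum_j\rho_j=M,$$
and set
$$\sigma^2=\sum_j\rho_j(1+\rho_j),\qquad \tau=\sum_j\rho_j^2(1+\rho_j),\qquad \chi^2=\frac{\rho_1(1+\rho_1)}{\sum_{j\ge2}\rho_j(1+\rho_j)}.$$
Thus $\chi$ compares the grand canonical fluctuations at the slowest site with those at all other sites. Finally, let
$$R(w)=w^{M+1}\prod_{j\ge2}(1-w/v_j).$$

**Theorem 1.1.**

1. *If $\chi\le\chi_1$, then $\gamma\asymp c\,\tau/\sigma^5$, with constants depending only on $\chi_1$.*
2. *There is an absolute constant $\chi_0$ such that for $\chi\ge\chi_0$ the equation $R(\sqrt{v_1b})=R(b)$ has a unique solution $b\in(v_1,v_2)$, and*
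$$\gamma\asymp\Gamma:=(\sqrt b-\sqrt{v_1})^2$$
*with absolute constants.*
3. *Along any sequence of systems with $\chi\to\infty$ and $M\to\infty$ we have $\gamma/\Gamma\to1$.*

With $\chi_1=\chi_0$, the first two statements cover every system.

#### 1.1.2. Random rates

Take independent rates whose common density on $(v_0,1]$ lies between two positive multiples of $(v-v_0)^n$, where $0<v_0<1$ and $n>0$. The critical density is $\varrho_c=\mathbb E[v_0/(v-v_0)]$. For random quantities, $X\asymp Y$ means that $X/Y$ and $Y/X$ are tight as $N\to\infty$.

**Theorem 1.2.**

1. *If $M/N\to\varrho\in(0,\varrho_c)$, then $\gamma\asymp N^{-3/2}$.*
2. *If $M=\varrho_cN+O(\sqrt N)$, then*
$$\gamma\asymp\begin{cases}N^{-3/2},&n>2,\\ N^{-3/2}\log N,&n=2,\\ N^{3/(n+1)-5/2},&1<n<2,\\ N^{-1}(\log N)^{-5/2},&n=1,\\ N^{-2/(n+1)},&0<n<1.\end{cases}$$
3. *If $M/N\to\varrho>\varrho_c$, then $\gamma/(\sqrt{v_2}-\sqrt{v_1})^2\to1$ in probability. In particular $\gamma\asymp N^{-2/(n+1)}$.*

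So the critical exponent, measured by the gap, is not universally $3/2$. The exponent in [19] is defined through disorder-averaged correlations, which we do not estimate. Since the chain is not reversible, its mixing and coarsening times need not be comparable to $1/\gamma$ either.

#### 1.1.3. A single slow site

**Corollary 1.3.** *Let $v_1=v<1$ be fixed, let all other rates equal $1$, and put $\varrho_c=v/(1-v)$. Then $\gamma\asymp N^{-3/2}$ if $M/N\to\varrho\in(0,\varrho_c)$, and $\gamma\asymp N^{-1}$ if $M=\varrho_cN+O(\sqrt N)$. If $M/N\to\varrho>\varrho_c$, then $\gamma\to(\sqrt b-\sqrt v)^2>0$, where $b\in(v,1)$ solves*
$$(b/v)^{\varrho/2}(1-b)=1-\sqrt{vb}.$$

Compare this with the positive limiting gaps found by de Gier and Essler [4] for the open exclusion process.

#### 1.1.4. Bethe ansatz and separation of roots

As in [11], each eigenvalue is a sum of $M$ among the $M+N$ roots of one polynomial. The difficulty is to control all choices of roots at once. We show that a level curve of $\operatorname{Re}w-\kappa\log|w|$, for an explicit $\kappa$, always separates $M$ distinguished roots from the others. This yields a lower bound without error terms for every eigenvalue. The matching upper bound comes from one family of real solutions.

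### 1.2. Structure of the article

- **Section 2.** We describe the spectrum and parametrise the Bethe roots by a conformal map.
- **Section 3.** We prove the separation property and the general lower bound.
- **Section 4.** We construct a real eigenvalue and prove Theorem 1.1(1).
- **Section 5.** We treat the condensed regime and prove Theorem 1.1(2) and (3).
- **Section 6.** We deduce Theorem 1.2 and Corollary 1.3.

## 2. The Bethe ansatz

In this section we translate the eigenvalue problem into a problem about the polynomial
$$P(w)=w^M\prod_{j=1}^N(1-w/v_j).$$

### 2.1. The spectrum

Call $Q(w)=\prod_{i=1}^M(w-w_i)$ a *Bethe polynomial* if
$$Y:=-Q(0)\ne0\qquad\text{and}\qquad Q\text{ divides }P-Y.$$

**Proposition 2.1.** *The eigenvalues of $-\mathcal L$ are $0$ and the numbers $w_1+\dots+w_M$, where $Q$ runs over the Bethe polynomials.*

We realise $-\mathcal L$ as a multiplication operator in a deformation of the cohomology ring of a Grassmannian. This description of inhomogeneous five-vertex models is due to Gorbounov and Korff [12, 13]. The determinants below are factorial Grothendieck polynomials; see also [17]. We give a direct proof which allows repeated rates.

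*Proof.* In this proof the rates are labelled in their order around the ring. Let $\Lambda$ be the ring of complex symmetric polynomials in $w_1,\dots,w_M$. Let $\mathfrak I\subset\Lambda$ be generated by the $M$ coefficients of the remainder of
$$D(w)=\big(P(w)+Q(0)-Q(w)\big)/w$$
on division by $Q$. Up to a scalar, their top-degree parts are the coefficients of the remainder of $w^{M+N-1}$. These form the regular sequence which presents $H^*(\mathrm{Gr}(M,M+N-1))$, so that ring is the associated graded ring of $\Lambda/\mathfrak I$.

Encode a state by its particle positions $\mathbf j=(j_1\le\dots\le j_M)$. Put $g_j(w)=\prod_{l<j}(1-w/v_l)$ and
$$\Phi_{\mathbf j}=\det\big(w_k^{i-1}g_{j_i}(w_k)\big)_{i,k}\big/\det\big(w_k^{i-1}\big)_{i,k}.$$
The top-degree parts are non-zero multiples of the Schur polynomials in the $M\times(N-1)$ box. Hence the $\Phi_{\mathbf j}$ form a basis of $\Lambda/\mathfrak I$.

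Multiplying the numerator by $\sum_k w_k$ gives a sum of $M$ determinants. In the $i$th one the entries of row $i$ are multiplied by $w_k$, and it vanishes if $j_i=j_{i+1}$. Since $wg_j=v_j(g_j-g_{j+1})$, we obtain
$$\Big(\sum_kw_k\Big)\Phi_{\mathbf j}=\sum_{i:\ i=M\text{ or }j_i<j_{i+1}}v_{j_i}\big(\Phi_{\mathbf j}-\Phi_{\mathbf j+e_i}\big).$$
If $j_M=N$, the last row of $\Phi_{\mathbf j+e_M}$ has entries $D(w_k)-Q(0)/w_k$. The first summand contributes an element of $\mathfrak I$, and the second contributes $\Phi_{(1,j_1,\dots,j_{M-1})}$. Thus multiplication by $\sum_kw_k$ on $\Lambda/\mathfrak I$ has the matrix of $-\mathcal L$.

Its eigenvalues are the values of $\sum_kw_k$ at the points where $Q$ divides $D$. If $Q(0)\neq0$, this says that $Q$ is a Bethe polynomial. If $Q(0)=0$, it says that $P/Q$ is a polynomial with constant term $1$, so $Q=w^M$. ∎

### 2.2. A conformal map

The fugacity $c$ is the critical point of $P$ in $(0,v_1)$. On the upper half-plane define $f=\log(P/P(c))$ with
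$$\operatorname{Im}f=M\arg w-\sum_j\theta_j(w),\qquad \theta_j(w)=-\arg(v_j-w)\in(0,\pi).$$
Since $\operatorname{Im}f'<0$ on a convex domain, $f$ is injective. Following the real axis shows that its image is the slit strip
$$\Omega=\{-N\pi<\operatorname{Im}\zeta<M\pi\}\setminus\bigcup_{j=0}^{N-1}\{s-ij\pi:\ s\le H_j\}.$$
Here $H_0=0$. For $j\ge1$, $H_j$ is the maximum of $\log|P/P(c)|$ on $[v_j,v_{j+1}]$, possibly $-\infty$.

Let $W$ be the inverse map and $\theta=\arg W$. For $x\le0$, $W(x)$ denotes the boundary value from above. Because $wf'(w)=M-\sum_jw/(v_j-w)$ has negative imaginary part,
$$\operatorname{Im}(\log W)'>0.\tag{2.1}$$
So $\theta$ increases with $\operatorname{Re}\zeta$ and $|W|$ decreases with $\operatorname{Im}\zeta$. We shall also use repeatedly that
$$|P(re^{it})|\text{ is strictly increasing in }t\in[0,\pi].\tag{2.2}$$

Let $U$ be the union of $W(\{0<\operatorname{Im}\zeta<M\pi\})$, its complex conjugate, and $(-\infty,c)$.

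**Lemma 2.2.** *If $w\notin U$ and $|P(w)|=P(c)e^x$, then $|w|\ge|W(x)|$.*

*Proof.* The arc $W(x+iy)$, $0\le y\le M\pi$, runs from $W(x)$ to the negative axis with decreasing modulus. By (2.2), a circle about $0$ which meets this arc contains no other point of the level set, apart from the conjugate one. Smaller circles contain none, since $|P(-r)|$ increases with $r$. ∎

### 2.3. The roots in $U$

By reflection, $z=e^{f/M}$ maps $U$ conformally onto $\mathbb C\setminus[1,\infty)$. Let $u(z)$ be its inverse, so that $u(0)=0$ and $u'(0)^M=P(c)$. The functions $u(z)$ and $L(z)=\log\big(u(z)/(u'(0)z)\big)$ vanish at $0$ and are $o(|z|)$ at infinity. Cauchy's formula gives
$$u(z)=\frac1{\pi M}\int_0^\infty\frac{z\operatorname{Im}W(s)}{e^{s/M}-z}\,ds,\qquad L(z)=\frac1{\pi M}\int_0^\infty\frac{z\,\theta(s)}{e^{s/M}-z}\,ds.\tag{2.3}$$
Integrating by parts,
$$L(z)=-\frac1\pi\int_0^\infty\log(1-ze^{-s/M})\,d\theta(s).\tag{2.4}$$

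After complex conjugation we may always write
$$Y=P(c)e^{x+i\varphi},\qquad0\le\varphi\le\pi.$$
The roots of $P-Y$ in $U$ are simple. They are
$$u_k=u\big(e^{(x+i\varphi+2\pi ik)/M}\big),\qquad 0\le k<M,$$
except that $u_0$ is absent when $\varphi=0$ and $x\ge0$. Up to conjugation $u_k=W(x+iy_k)$ with $\varphi=y_0\le y_k\le M\pi$. Outside the exceptional case, (2.4) yields
$$\prod_ku_k=(-1)^{M-1}Y\exp\Big(-\frac1\pi\int_0^\infty\log(1-e^{x+i\varphi-s})\,d\theta(s)\Big).\tag{2.5}$$

**Lemma 2.3.** *Every Bethe polynomial has a root outside $U$.*

*Proof.* Otherwise its roots are $u_0,\dots,u_{M-1}$, and the exponent in (2.5) lies in $2\pi i\mathbb Z$. Its imaginary part is at most $\pi$ in modulus, so the exponent vanishes. But for $0<\varphi<\pi$ the imaginary part of the integrand has a fixed strict sign. For $\varphi=\pi$, and for $\varphi=0$ with $x<0$, the integrand itself has a fixed strict sign. ∎

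## 3. A lower bound for all eigenvalues

For $x>0$ define
$$K(x)=\frac{\operatorname{Im}W(x)}{\theta(x)},\qquad \Psi(x)=\frac1\pi\int_0^x\theta(s)\big(K(x)-K(s)\big)\,ds.$$
Note that $K(0+)=c$. We will show that the eigenvalue of a Bethe polynomial has real part at least $\Psi(x)$.

### 3.1. Separation of the roots

**Lemma 3.1.** *Let $w_*=r_*e^{i\vartheta}$ with $0<\vartheta<\pi$. Put $\kappa=\operatorname{Im}w_*/\vartheta$ and $X(r)=\operatorname{Re}w_*+\kappa\log(r/r_*)$. For all $v,r>0$ the quantity $D_v(r)=v^2-2vX(r)+r^2$ is positive, and*
$$\frac{\kappa v-r^2}{D_v(r)}\le\frac{\kappa}{|v-w_*|}.$$

*Proof.* Scale to $\kappa=1$. Then $x_*:=\operatorname{Re}w_*=\vartheta\cot\vartheta<1$ and $r_*=\vartheta/\sin\vartheta>1$. Hence $X(r)<1+\log r\le r$, which gives $D_v>0$.

Put $\Delta=|v-w_*|$. We must show that $D_v(r)+\Delta(r^2-v)\ge0$. The minimum over $r$ occurs at $r^2=v/(1+\Delta)$ and equals $vB$, where
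$$B=2(1-x_*)+2\log r_*-(1+\Delta-v)+\log\frac{1+\Delta}{v}.$$
Since $1+\Delta\ge v$, the last logarithm is at least $2(1+\Delta-v)/(1+\Delta+v)$. Using $\Delta^2-(v-1)^2=2v(1-x_*)+r_*^2-1$, we find
$$(1+\Delta+v)B\ge2(1+\Delta)(1-x_*)+2(1+\Delta+v)\log r_*-(r_*^2-1).$$

If $r_*\le3$, the second term is at least $r_*^2-1$, because $\Delta+v\ge r_*$ and $2\log r_*\ge r_*-1$. If $r_*>3$, then $\vartheta>2\pi/3$, so $\Delta\ge r_*$ and $-2x_*\ge r_*$. In this case the first term is at least $r_*^2-1$. ∎

**Proposition 3.2 (separation).** *Let $x>0$, $\kappa=K(x)$ and $h(w)=\operatorname{Re}w-\kappa\log|w|$.*

1. *If $w\notin U$ and $|P(w)|=P(c)e^x$, then $h(w)\ge h(W(x))$.*
2. *The function $y\mapsto h(W(x+iy))$ is non-increasing on $[0,M\pi]$.*
3. *We have $K'(x)\ge0$.*

*Proof.* Apply Lemma 3.1 with $w_*=W(x)$. Since $f(w_*)$ is real,
$$M=\sum_j\frac{\theta_j(w_*)}{\vartheta}\ge\sum_j\frac{\sin\theta_j(w_*)}{\vartheta}=\sum_j\frac{\kappa}{|v_j-w_*|}.\tag{3.1}$$
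Therefore $F(r)=M\log r+\frac12\sum_j\log D_{v_j}(r)$ satisfies
$$rF'(r)=M-\sum_j\frac{\kappa v_j-r^2}{D_{v_j}(r)}\ge0.$$
A point $w$ of modulus $r$ on the level set satisfies
$$M\log r+\tfrac12\sum_j\log(v_j^2-2v_j\operatorname{Re}w+r^2)=F(r_*).$$
Thus $\operatorname{Re}w\ge X(r)$ if $r\ge r_*$. Together with Lemma 2.2 this proves (1).

If $r\le r_*$, then $\operatorname{Re}w\le X(r)$, so $|v_j-w|^2\ge D_{v_j}(r)$. At $w=W(x+iy)$ with $0\le y<M\pi$, a direct computation gives
$$\operatorname{Im}(W-\kappa\log W)'=\frac{\operatorname{Im}w}{|wf'(w)|^2}\Big(M-\sum_j\frac{\kappa v_j-r^2}{|v_j-w|^2}\Big).$$
This is non-negative by Lemma 3.1 and (3.1). The left side equals $-\partial_yh(W(x+iy))$, and at $y=0$ it also equals $\theta(x)K'(x)$. ∎

### 3.2. The main inequality

For $t\ne0$ set
$$\mathcal K(t)=-\log|1-e^{-t+i\varphi}|+\log|1-e^{(-t+i\varphi)/M}|-\log|1-e^{-t/M}|,\qquad k=-\mathcal K'.$$

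**Lemma 3.3.** *We have $\mathcal K(t)>0$ for $t>-\log2$. Moreover $k(t)\ge0$ for $t>0$, and $k(t)\le-1$ for $t<0$.*

*Proof.* Write $t=2\ell$, $S=\sin^2(\varphi/2)$ and $S_M=\sin^2(\varphi/(2M))\ge S/M^2$. Then
$$\mathcal K(t)=-\log|1-e^{-t}|+\frac12\log\frac{1+S_M/\sinh^2(\ell/M)}{1+S/\sinh^2\ell}\ge-\log|1-e^{-t}|,$$
which proves the first claim. Differentiation gives
$$k(t)=\frac{1-2S-e^{-t}}{4(\sinh^2\ell+S)}+\frac{\coth(\ell/M)}{2M}\,\frac{S_M}{\sinh^2(\ell/M)+S_M}.$$
Hence $k(t)+k(-t)=-1$, and it remains to treat $t>0$.

As $M\ge2$, we have $M\sinh(\ell/M)\le2\sinh(\ell/2)$, and so
$$k(t)\ge-\frac{S(1+e^{-t})}{4(\sinh^2\ell+S)}+\frac{S}{2\ell\,(4\sinh^2(\ell/2)+S)}.$$
This is non-negative, because
$$\frac{\sinh^2\ell+S}{4\sinh^2(\ell/2)+S}\ge\frac{\cosh^2\ell}{2\cosh\ell-1}\ge\frac{\cosh\ell}{2}\ge\ell e^{-\ell}\cosh\ell.\qquad∎$$

**Proposition 3.4.** *Let $Q=\prod_{i=1}^M(w-w_i)$ divide $P-Y$ and have a root outside $U$.*

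1. *If $x\le\log2$, then $|Q(0)|>|Y|$.*
2. *If $|Q(0)|=|Y|$, then $\operatorname{Re}\sum_iw_i\ge\Psi(x)\ge\Psi(\log2)$.*

*Proof.* Let $h$ be either $\log|w|$ or, for $x>0$, the function in Proposition 3.2. In both cases
$$h(u_k)\le h(u_0)\le h(W(x))\le h(w)$$
for every root $w\notin U$, where the term $h(u_0)$ is omitted if $u_0$ is absent. Consequently
$$\sum_ih(w_i)\ge\sum_{k=1}^{M-1}h(u_k)+h(W(x)).\tag{3.2}$$

For $|z|=e^{x/M}$ we have $\log|u(z)|=\operatorname{Re}L(z)+M^{-1}\log|Y|$. Taking $h=\log|w|$ and using (2.4),
$$\log\frac{|Q(0)|}{|Y|}\ge\frac1\pi\int_0^\infty\mathcal K(s-x)\,d\theta(s).$$
Lemma 3.3 gives (1).

In (2) we therefore have $x>\log2$. Take the second choice of $h$, so that $\operatorname{Re}\sum w_i=\sum h(w_i)+\kappa\log|Y|$. By (3.2) and (2.3),
$$\operatorname{Re}\sum_iw_i\ge\frac1\pi\int_0^\infty\theta(s)\big(K(s)-K(x)\big)\,k(s-x)\,ds.$$
The boundary value $z=e^{x/M}$ causes no difficulty, since the density is smooth and vanishes at $s=x$. By Proposition 3.2(3) and Lemma 3.3, the integrand is non-negative for $s>x$. For $s<x$ it is at least $\theta(s)(K(x)-K(s))$. Finally, $\Psi$ is non-decreasing because $K$ is. ∎

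### 3.3. Two estimates for $\Psi$

Put $G=W-c\log W$. The definition of $c$ gives
$$G'=-\frac1{m(W)},\qquad m(w)=\sum_j\frac{v_j}{(v_j-c)(v_j-w)}.$$
Hence $\beta:=\operatorname{Im}G'$ is positive on $\Omega$.

**Lemma 3.5.** *With absolute constants, $\beta(1)\asymp c\tau/\sigma^5$ and $\Psi(\log2)\gtrsim c\tau/\sigma^5$.*

*Proof.* The coordinate $\omega=i\sqrt\zeta$ maps $\Omega\cap\{|\zeta|<\pi\}$ onto the upper half-disc of radius $\sqrt\pi$. There $\theta$ and $\beta$ are positive and harmonic, and they vanish on the diameter. Since $m(c)=\sigma^2/c$ and $m'(c)=\tau/c^2$,
$$\log(W/c)=\frac{\sqrt2}{\sigma}\,\omega+\cdots,\qquad G'=-\frac c{\sigma^2}+\frac{\sqrt2\,c\tau}{\sigma^5}\,\omega+\cdots.$$
By the Poisson formula for the half-disc, the value of such a function at $iy$, $0<y\le1$, is comparable to $y$ times its normal derivative at $0$. Thus, for $0<s\le1$,
$$\theta(s)\asymp\frac{\sqrt s}{\sigma},\qquad\beta(s)\asymp\frac{c\tau\sqrt s}{\sigma^5},\qquad K(s)-c=\frac1{\theta(s)}\int_0^s\beta\asymp\frac{c\tau s}{\sigma^4}.$$
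So $K(\log2)-K(s)\gtrsim c\tau/\sigma^4$ for $s$ below an absolute constant. Integrating over these $s$ gives the bound on $\Psi$. ∎

Together with Lemma 2.3 and Propositions 2.1 and 3.4, this proves that **every** system satisfies
$$\gamma\gtrsim c\tau/\sigma^5.\tag{3.3}$$
It also shows that the eigenvalue of a Bethe polynomial is never zero.

**Lemma 3.6.** *Let $J(t)=t\log(t/v_1)-t+v_1$. If $K(x)\ge v_1$, then $\Psi(x)\ge J(K(x))$.*

*Proof.* By the Cauchy–Riemann equations,
$$\frac{d}{ds}\int_{-\pi}^0\log\frac{|W(s+iy)|}{v_1}\,dy=\theta(s-i0)-\theta(s-i\pi+i0).$$
The integral tends to $0$ as $s\to-\infty$, and $\theta(s-i0)=0$ for $s\le0$. For $s>0$, (2.1) therefore gives
$$\Theta(s):=\frac1\pi\int_0^s\theta\ \ge\ \log\frac{|W(s)|}{v_1}\ \ge\ \log\frac{K(s)}{v_1}.$$
Now use $\Psi(x)=\int_0^x\Theta\,dK$ and $\Theta\ge0$. ∎

## 4. The fluid and critical regimes

We construct a real eigenvalue and show that it matches (3.3) when $\chi\le\chi_1$. Constants in this section may depend on $\chi_1$.

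### 4.1. A family of real polynomials

Take $Y=-P(c)e^x$. Since $M\ge2$, the roots $u_k$ include the non-real point $W(x+i\pi)$ and its conjugate.

For $x>H_1$, let $w',w''$ be $W(x-i\pi)$ and its conjugate. For $x\le H_1$, let them be the two roots of $P-Y$ in $(v_1,v_2)$, counted with multiplicity. Define $Q_x$ by replacing the pair $W(x+i\pi),\overline{W(x+i\pi)}$ among the $u_k$ with $w',w''$.

By (2.5), $-Q_x(0)=Ye^{p(x)}$, where
$$p(x)=\log\frac{w'w''}{|W(x+i\pi)|^2}-\frac1\pi\int_0^\infty\log(1+e^{x-s})\,d\theta(s).\tag{4.1}$$
The function $p$ is real and continuous. Each of its zeros gives a Bethe polynomial.

**Lemma 4.1.** *If $\chi\le\chi_1$, then $H_1\le 3\chi_1^2+1$, and $p$ has a zero in $(\log2,C)$ for some $C=C(\chi_1)$.*

*Proof.* Let $\bar\sigma^2=\sigma^2/(1+\chi^2)$ and $w=ce^t\in(v_1,v_2)$. Then
$$\frac{w-v_1}{v_1-c}\le\rho_1(e^t-1)\le e^{(1+\rho_1)t}.$$
The logarithm of the remaining factors of $P$ has $t$-derivative $\rho_1$ at $0$, and second derivative at most $-\bar\sigma^2$ for $t\ge0$. Since $\sigma^2\ge M\ge2$,
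$$H_1\le\frac{(1+2\rho_1)^2}{2\bar\sigma^2}\le3\chi^2+1.$$

On the strip $0<\operatorname{Im}\zeta<M\pi$, the bounded harmonic function $\theta$ is at least $\theta(s)$ on the upper edge and on $[s,\infty)$. Comparing with the harmonic measure of $[s,\infty)$ in the upper half-plane gives $\theta(1+i\pi)\gtrsim\theta(s)/s$ for $s\ge1$. By Harnack's inequality, $\theta(s)\lesssim s\theta(1)$. Hence each interval $[X,2X]$ with $X\ge1$ contains a point $x$ with $\theta'(x)\lesssim\theta(1)$.

For $X\ge3\chi_1^2+2$, the first term of (4.1) at this point is
$$2\int_{-\pi}^{\pi}\operatorname{Im}(\log W)'(x+iy)\,dy\lesssim\theta'(x)\lesssim\theta(1),$$
by (2.1) and Harnack's inequality. The subtracted term is at least $(x-1)\theta(1)/\pi$. So $p(x)<0$ once $X$ is a sufficiently large constant. On the other hand, $p(\log2)>0$ by Proposition 3.4(1). ∎

### 4.2. Proof of Theorem 1.1(1)

Let $x$ be this zero, let $E$ be its eigenvalue, and put $h(w)=\operatorname{Re}w-c\log|w|$. By (2.3),
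$$\sum_kh(u_k)+c\log|Y|=-\frac1\pi\int_0^\infty\frac{\theta(s)(K(s)-c)}{1+e^{s-x}}\,ds\le0.$$
Therefore
$$E\le h(w')+h(w'')-2h(W(x+i\pi)).\tag{4.2}$$

The map $G'$ sends $\Omega$ into the upper half-plane. By the Schwarz–Pick lemma,
$$|G'(\zeta)-\operatorname{Re}G'(1)|\le\beta(1)\,e^{\operatorname{dist}_\Omega(1,\zeta)},$$
where $\operatorname{dist}_\Omega$ is the hyperbolic distance of curvature $-1$.

Consider points with bounded real part and imaginary part $\pi$, $-\pi/2$ or $-3\pi/2$. Since $H_1$ is bounded above, they are joined to $1$ by paths of bounded length at distance at least $1$ from $\partial\Omega$. In each of the strips $-\pi<\operatorname{Im}\zeta<0$ and $-2\pi<\operatorname{Im}\zeta<-\pi$, moving from the middle line to distance $d$ from an edge adds hyperbolic length $\log(1/d)+O(1)$. Integrating $G'$, we obtain in these strips, for bounded $\operatorname{Re}\zeta$,
$$h(W(\zeta))=\operatorname{Re}G(1)+\operatorname{Re}G'(1)\,(\operatorname{Re}\zeta-1)+O\big(\beta(1)\log(\pi/d)\big).\tag{4.3}$$
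At $\zeta=x+i\pi$ the same formula holds with error $O(\beta(1))$.

Let $U'$ be the union of $W(\Omega\cap\{-2\pi<\operatorname{Im}\zeta<0\})$, its conjugate, and $(v_1,v_2)$. This set is open, and $P\ge0$ on its boundary. For $|\operatorname{Im}\nu|<\pi$ it contains exactly two roots of $P+P(c)e^\nu$, so the sum of $h$ over them is harmonic in $\nu$. For non-real $\nu$ this sum equals
$$h(W(\nu-i\pi))+h(W(\bar\nu-i\pi)),$$
and at $\nu=x$ it equals $h(w')+h(w'')$.

Now average over the disc $|\nu-x|<1$. The error in (4.3) is integrable, and the affine terms cancel in (4.2). Hence
$$\gamma\le E\lesssim\beta(1)\asymp c\tau/\sigma^5.$$
With (3.3), this proves the claim. ∎

## 5. The condensed regime

Throughout this section we consider a sequence of systems with $\chi\to\infty$, and discard finitely many terms where necessary. We fix $\varepsilon\in(0,\frac12]$. Implied constants depend only on $\varepsilon$.

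Write $\rho=\rho_1$. Since $\sigma^2\ge M\ge2$, we have $\rho\ge\frac12$, and $\rho\to\infty$ if $M\to\infty$. Note also that
$$v_1|P(w)|=|R(w)|\,|1-v_1/w|.\tag{5.1}$$

### 5.1. Scales

On $(0,v_2)$ put
$$q(w)=\frac{wR'(w)}{R(w)}=M+1-\sum_{j\ge2}\frac{w}{v_j-w},\qquad V(w)=-wq'(w).$$
The function $q$ is decreasing and concave, with $q(c)=1+\rho$. The function $V$ is increasing, with $V(c)=\rho(1+\rho)/\chi^2$.

**Lemma 5.1.** *For each fixed $A$ we have $ce^{A/\rho}<v_2$, and $V=o(\rho^2)$ on $(0,ce^{A/\rho}]$. The number $b$ in Theorem 1.1 exists and is unique, and $T=\log(b/v_1)$ satisfies $\rho T\to\infty$.*

*Proof.* With $w=ce^t$, termwise differentiation gives $dV/dt\le V(1+2\sqrt V)$. Hence
$$V(ce^t)^{-1/2}\ge e^{-t/2}V(c)^{-1/2}-t,$$
which proves the first assertion. It follows that $q>0$ on this interval. Since $v_1\le ce^{1/\rho}$, the zero $\hat c$ of $q$ satisfies $\rho\log(\hat c/v_1)\to\infty$.

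The difference $R(b)-R(\sqrt{v_1b})$ is positive for $v_1<b\le\hat c$. It is strictly decreasing while $\sqrt{v_1b}<\hat c<b$. It is negative once $\sqrt{v_1b}\ge\hat c$, and also for $b$ close to $v_2$. So it has a unique zero, and this zero exceeds $\hat c$. ∎

Define
$$a=\sqrt{v_1b},\quad\mu=\min(T,1),\quad\kappa_0=\frac{b-a}{\log(b/a)},\quad\kappa=\kappa_0-\varepsilon(\kappa_0-a),\quad\alpha=q(\kappa),$$
and
$$I(w)=\operatorname{Re}w-\kappa-\kappa\log(|w|/\kappa).$$
Two positive reals have the same value of $I$ precisely when they coincide or their logarithmic mean is $\kappa$. The following relations are elementary:
$$\log(\kappa/a)\ge T/8,\qquad \kappa_0-a\asymp\mu\kappa_0,\qquad\Gamma\asymp b\mu^2\asymp\kappa T\mu,\qquad\rho\mu\ge\tfrac12.\tag{5.2}$$
In particular $\kappa/\rho^2$ and $\kappa\mu/\rho$ are $o(\Gamma)$. Moreover
$$I(v_1)-I(a)=\Gamma-\varepsilon(\kappa_0-a)T/2\ge(1-\varepsilon)\Gamma.\tag{5.3}$$

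**Lemma 5.2.**

1. *If $a\le a'<b'\le b$ have logarithmic mean $\kappa_0$, then $R(b')\ge R(a')$.*
2. *We have $\alpha\gtrsim\rho$.*
3. *Along each level curve of $I$, the function $|R(w)|\,|w|^{-\alpha}$ is non-decreasing in $|w|$.*

*Proof.* Normalise $dw/w$ to probability measures on $[a',b']$ and on $[a,b]$. Both have mean $\kappa_0$, and $q$ has mean zero under the second. Subtracting the chord of the concave function $q$ over $[a',b']$ shows that its mean under the first is at least zero. This proves (1).

Jensen's inequality gives $q(\kappa_0)\ge0$. By concavity,
$$\alpha\ge(1+\rho)\frac{\kappa_0-\kappa}{\kappa_0-c}.$$
Since $\log(\kappa_0/c)\le T+1/\rho\le2T$, we have $\kappa_0-c\lesssim\mu\kappa_0$. This proves (2).

For (3), the logarithmic derivative with respect to $\log|w|$ along the curve is
$$\sum_{j\ge2}\Big(\frac{\kappa}{v_j-\kappa}+\frac{|w|^2-\kappa v_j}{|v_j-w|^2}\Big)=\sum_{j\ge2}\frac{v_j|w-\kappa|^2}{(v_j-\kappa)|v_j-w|^2}\ge0.\qquad∎$$

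### 5.2. Inner and outer roots

Put $\eta=|Y/P(\kappa)|$, and suppose in this subsection that $\eta\le\frac12$. On $(v_1,v_2)$ the function $|P|$ is unimodal, and $wP'/P\ge\alpha$ on $(v_1,\kappa]$. Let $w_-<\kappa<w_+$ be the solutions of $|P|=|Y|$ in $(v_1,v_2)$.

By (2.2) and Rouché's theorem, $P-Y$ has $M+1$ *inner* roots with $|w|\le w_-$. The remaining *outer* roots have $|w|\ge w_+$. We sum over the inner roots by a contour integral, as Derrida and Lebowitz did for the homogeneous model [5].

**Lemma 5.3.** *The inner roots have product $(-1)^{M-1}Yv_1e^{\delta_0}$ and sum $v_1+\delta_1$, where*
$$|\delta_0|\lesssim\eta/\rho,\qquad|\delta_1-\kappa\delta_0|\lesssim\kappa/\rho^2.$$

*Proof.* Let $\mathcal C$ consist of the two arcs
$$w=\kappa\Big(1+\xi\pm i\sqrt{e^{2\xi}-(1+\xi)^2}\Big),\qquad0\le\xi\le1,$$
closed by the arc of $|w|=e\kappa$ through the negative axis. On the first two arcs, $I=0$ and $|w|=\kappa e^\xi$. Lemma 5.2(3), (5.1) and (2.2) give
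$$|Y/P|\le\eta\,(\kappa/|w|)^\alpha\qquad\text{on }\mathcal C.$$
The contour encloses the disc $|w|<\kappa$ and no $v_j$ with $j\ge2$. Hence it encloses exactly the inner roots.

The residue theorem gives the stated product and sum, with
$$\delta_l=-\frac1{2\pi i}\oint_{\mathcal C}\log(1-Y/P)\,w^{l-1}dw,\qquad l=0,1.$$
On the first two arcs $|dw|\lesssim\kappa\,d\xi$ and $|w-\kappa|\lesssim\kappa\xi$. Thus $|\delta_0|\lesssim\eta/\alpha$ and $|\delta_1-\kappa\delta_0|\lesssim\kappa/\alpha^2$. ∎

**Lemma 5.4.** *If also $w_-\ge v_1e^{T/3}$, then $x>1$ and*
$$W(x+i\pi)=w_-e^{O(1/\rho)},\qquad K(x)=w_-e^{O(1/\rho)}.$$

*Proof.* By (5.1),
$$e^x\ge\rho(1-e^{-T/3})e^{\alpha T/3}\to\infty.$$
Also $x\le H_1-\log2$. So $\log W$ is univalent on the rectangle $|\operatorname{Re}\zeta-x|<\frac12$, $-\pi<\operatorname{Im}\zeta<2\pi$, and real on its lower side. It extends univalently by reflection, with values in $|\operatorname{Im}|<\pi$.

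At $x-i\pi$ this extension equals $\log w_-$ and has derivative of modulus at most $1/\alpha$. Koebe's distortion theorem [3] gives $\log(W(x+iy)/w_-)=O(1/\rho)$ for $|y|\le\pi$. The Schwarz–Pick lemma keeps $\theta(x)$ away from $\pi$. The estimate for $K=|W|\sin\theta/\theta$ follows. ∎

### 5.3. The lower bound

**Proposition 5.5.** *We have $\gamma\ge(1-\varepsilon-o(1))\,e^{-O(1/(\rho\mu))}\,\Gamma$.*

*Proof.* Let $Q$ be a Bethe polynomial with eigenvalue $E$.

*Case 1: $\eta>\frac12$.* At the level where $\eta=\frac12$ we have $w_-\ge2^{-1/\alpha}\kappa$. Lemma 5.4 and the monotonicity of $K$ give $K(x)\ge\kappa e^{-O(1/\rho)}$. For $t\ge v_1e^{T/3}$ we have $tJ'(t)/J(t)\lesssim1/\mu$. By Proposition 3.4 and Lemma 3.6,
$$\operatorname{Re}E\ge J(K(x))\ge e^{-O(1/(\rho\mu))}J(\kappa).$$
Finally $J(\kappa)=I(v_1)\ge(1-\varepsilon)\Gamma$, by (5.3) and $I(a)\ge0$.

*Case 2: $\eta\le\frac12$ and all roots of $Q$ are inner.* We show that this cannot occur. By Lemma 5.3, the omitted inner root is $w_0=v_1e^{\delta_0}$. For $r<v_2$ we have
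$$|R(re^{it})|\le R(r)e^{t^2V(r)/2}.$$
Lemma 5.1, together with $q\le1+\rho$ on $[c,v_2)$, therefore gives $|R(w_0)|\lesssim R(v_1)$. Evaluating (5.1) at $w_0$ and at $\kappa$, we obtain
$$\eta\mu\,e^{\alpha T/2}R(v_1)\lesssim v_1|Y|\lesssim\eta R(v_1)/\rho.$$
This contradicts $\alpha T\to\infty$ and $\rho\mu\ge\frac12$.

*Case 3: $\eta\le\frac12$ and $Q$ has $l\ge1$ outer roots.* Then $Q$ omits $l+1$ inner roots. By Lemma 5.3, the product of the omitted inner roots is $v_1e^{\delta_0}$ times the product of the chosen outer roots. Hence
$$w_-^2\ge v_1w_+e^{-|\delta_0|}\tag{5.4}$$
and
$$\operatorname{Re}E=I(v_1)+\sum_{\text{chosen outer}}I(w)-\sum_{\text{omitted inner}}I(w)+O(\kappa/\rho^2).\tag{5.5}$$

If $w_-\le a$, then $\eta\le(a/\kappa)^\alpha\to0$. Also $w_+>b$, because $|P(a)|<|P(b)|$. So (5.4) shows that in all cases
$$w_-\ge ae^{-o(1/\rho)}.\tag{5.6}$$
Put $\lambda=I(w_-)$. We claim that $I\ge\lambda$ at the outer roots and $I\le\lambda$ at the inner roots.

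Let $b'>\kappa$ satisfy $I(b')=\lambda$. We first check that $b'\le w_+$.

- If $w_-\ge a$, choose $b''\in(b',b]$ whose logarithmic mean with $w_-$ is $\kappa_0$. Lemma 5.2(1) and (5.1) give $|P(b'')|\ge|Y|$, so $b''\le w_+$.
- If $w_-<a$, the logarithmic mean of $w_-$ and $b$ is at least $\kappa_0w_-/a$. This exceeds $\kappa$ by (5.2) and (5.6), so $b'<b<w_+$.

Suppose an outer root $w$ had $I(w)<\lambda$. The level curve of $I$ through $b'$ contains a point $\tilde w$ with the same modulus and larger real part. Then (2.2), Lemma 5.2(3) and (5.1) give
$$|P(w)|>|P(\tilde w)|\ge|P(b')|\ge|Y|,$$
a contradiction.

For the inner roots, the set $\{I>\lambda,\ |w|<\kappa\}$ is bounded by the loop
$$|w|=w_-e^{-\xi},\qquad\operatorname{Re}w=w_--\kappa\xi,$$
on which $0\le\xi\le2$. Put $r=v_1/w_-$ and $B=v_1\kappa/w_-^2$. On the loop,
$$|1-v_1/w|^2-(1-r)^2=2B\xi e^{2\xi}-(e^{2\xi}-1)r(2-r)\le2\xi\big(Be^{2\xi}-r(2-r)\big).$$
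By (5.6), $1-r\gtrsim\mu$. If $T\ge1$, then $B\lesssim\kappa/b\lesssim1/T$. If $T\le1$, then $B$ and $r$ are $1+O(T)$, so the last bracket is $O(\xi+T)$. In both cases
$$|1-v_1/w|\le(1-r)e^{O(\xi/T)}.$$
Lemma 5.2(3) gives $|R(w)|\le R(w_-)e^{-\alpha\xi}$. Since $\alpha T\to\infty$, we have $|P|\le|Y|$ on the loop. By the maximum principle there is no root inside it. This proves the claim.

Now (5.5), (5.6) and (5.3) yield
$$\operatorname{Re}E\ge I(v_1)-\lambda-O(\kappa/\rho^2)\ge I(v_1)-I(a)-O(\kappa\mu/\rho+\kappa/\rho^2)\ge(1-\varepsilon-o(1))\Gamma.\qquad∎$$

### 5.4. The upper bound

**Proposition 5.6.** *There is a real eigenvalue $E>0$ with $E=\Gamma\big(1+O(1/(\rho\mu))\big)$.*

*Proof.* Consider the polynomials $Q_x$ of Section 4.1 in the range
$$ae^{-A/\rho}\le w_-\le ae^{A/\rho},$$
where $A$ is a large constant. Lemmas 5.3 and 5.4 apply because $1/\rho=o(T)$. The roots of $Q_x$ are $w_+$ and all inner roots except $W(x+i\pi)$ and its conjugate. Therefore
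$$p(x)=\log(v_1w_+/w_-^2)+O(1/\rho),$$
with a constant independent of $A$.

At the lower endpoint $w_+>b$, so $p>0$ for large $A$. At the upper endpoint,
$$|Y|\ge e^{\alpha A/\rho}|P(a)|\ge2|P(a)|\ge|P(b)|.$$
So $w_+\le b$ and $p<0$ there.

At a zero of $p$ we thus have $W(x+i\pi)=ae^{O(1/\rho)}$ and $w_+=be^{O(1/\rho)}$. Formula (5.5) gives
$$E=I(v_1)+I(b)-2I(a)+O(b\mu/\rho+b/\rho^2).$$
The main term is $v_1+b-2a=\Gamma$. The error is $O(\Gamma/(\rho\mu))$ by (5.2). ∎

*Proof of Theorem 1.1(2) and (3).* Take $\varepsilon=\frac12$. Since $\rho\mu\ge\frac12$, the two propositions bound $\gamma/\Gamma$ between positive absolute constants, eventually along every sequence with $\chi\to\infty$. This proves (2).

If also $M\to\infty$, then $\rho\mu\to\infty$. Letting $\varepsilon\to0$ afterwards proves (3). ∎

**Example 5.7.** For $N=2$ the process is a birth and death chain, and
$$\gamma=v_1+v_2-2\sqrt{v_1v_2}\cos\frac{\pi}{M+1}.$$
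If $v_1=v_2$, this is of order $v_1M^{-2}\asymp c\tau/\sigma^5$. If $v_1<v_2$ are fixed and $M\to\infty$, then $b\to v_2$ and $\gamma\to(\sqrt{v_2}-\sqrt{v_1})^2$. The limit is the classical decay rate of the $M/M/1$ queue; see [8] for relaxation times of queues.

## 6. The phase diagram

It remains to evaluate Theorem 1.1 for the two families of rates in the introduction.

### 6.1. Random rates

*Proof of Theorem 1.2.* All estimates hold in probability. Put
$$d_j=v_j-v_0,\qquad\delta=N^{-1/(n+1)},\qquad S_k=\sum_jd_j^{-k},\qquad F(w)=\sum_j\frac{w}{v_j-w}.$$
Since $\mathbb P(v-v_0\le t)\asymp t^{n+1}$, and by the upper bound on the density, we have $d_1\asymp d_2-d_1\asymp\delta$. Truncation at the scale $\delta$ and Chebyshev's inequality give
$$S_k\asymp\begin{cases}N,&k<n+1,\\N\log N,&k=n+1,\\\delta^{-k},&k>n+1,\end{cases}\qquad F(v_0)-\varrho_cN=O(S_2^{1/2}).$$

(1) By the law of large numbers, $c$ converges to a point of $(0,v_0)$. Thus all $\rho_j\asymp1$, and Theorem 1.1(1) applies.

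(2) Here $F(c)-F(v_0)=O(S_2^{1/2})$. We claim that $v_1-c\asymp\delta$.

If $n\ge1$, then $\delta S_2^{1/2}\to\infty$. Since $F'\asymp S_2$ on $|w-v_0|\le d_1/2$, the point $c$ lies in this interval with high probability.

Let $n<1$, so that $S_2^{1/2}\asymp1/\delta$. If $c\ge v_0$, then $\rho_1\le v_0/d_1+O(1/\delta)$, which gives $v_1-c\gtrsim\delta$. If $c<v_0$, this bound is immediate. For the reverse bound, when $A$ is large we have, with probability close to one,
$$F(v_0)-F(v_0-A\delta)\ge\sum_{d_j\le A\delta}\frac{v_0}{2d_j}\gtrsim\frac{A^n}{\delta}.$$
Hence $c\ge v_0-O(\delta)$, and the claim follows.

Consequently $v_j-c\asymp d_j$ uniformly in $j$. In particular $\rho_1\asymp\rho_2$, so $\chi$ is tight. Theorem 1.1(1) gives $\gamma\asymp S_3/S_2^{5/2}$, which is the stated list.

(3) Fix $t\in(0,1)$ and let $w=v_2-t(v_2-v_1)$. For $j\ge2$,
$$v_j-w\ge t\,d_j(d_2-d_1)/d_2.$$
Since $w\to v_0$ and $1/(v-v_0)$ is integrable,
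$$\sum_{j\ge2}\frac{w}{v_j-w}=\varrho_cN+o(N).$$
As $c<w$, it follows that $\rho_1\gtrsim N$, while $\sum_{j\ge2}\rho_j(1+\rho_j)\lesssim S_2=o(N^2)$. So $\chi\to\infty$. It also follows that $q(w)>0$, so $w<b<v_2$. Let $t\to0$ and apply Theorem 1.1(3). ∎

### 6.2. A single slow site

*Proof of Corollary 1.3.* The definition of $c$ gives
$$\rho_1-\big(M-(N-1)\varrho_c\big)\asymp N(v-c)=\frac{Nv}{1+\rho_1}.$$
Below the critical density all $\rho_j\asymp1$, so $\gamma\asymp N^{-3/2}$.

In the critical window $\rho_1\asymp\sqrt N$. Hence $\chi\asymp1$, $\sigma^2\asymp N$ and $\tau\asymp N^{3/2}$, so $\gamma\asymp N^{-1}$.

Above the critical density $\rho_1\asymp N$ and $\chi\to\infty$. The equation $R(a)=R(b)$ is the stated one, with $\varrho$ replaced by $(M+1)/(N-1)$. Its unique solution depends continuously on this parameter, and Theorem 1.1(3) completes the proof. ∎
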